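# Anomalous diffusion in an aging medium: the exponent in a periodic potential, beyond the quasi-stationary regime

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the diffusion exponent of a particle moving in a periodic potential and in a medium which keeps aging. The friction varies like $|\omega|^{\delta-1}$ at low frequency, with $0<\delta\le1$. The effective temperature exceeds the bath temperature by a term proportional to $|\omega|^\alpha$, with $\alpha<0$, which decays with the age like $t^{-\zeta}$. For a free particle and $\zeta=0$, Pottier and Mauger found that the mean square displacement grows with the exponent $\delta-\alpha$. We prove that the expansion in the potential converges uniformly in time below a finite amplitude. The variance then keeps its free exponent and, for $\delta<1$, its free prefactor. A generic asymmetric potential, however weak, also rectifies the slow modes, and the exponent becomes $\nu=\max\{\delta,\ \delta-\alpha-\zeta,\ 2(\delta-\zeta)\}$.

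**PACS numbers:** 05.40.-a, 02.50.Ey

## 1. Introduction

How fast does a particle spread in a medium which has not reached equilibrium? Pottier and Mauger [1] described such a medium by a friction proportional to $|\omega|^{\delta-1}$ and an effective temperature [2] proportional to $|\omega|^\alpha$. They obtained a mean square displacement $\Delta x^2(t)$ growing like $t^{\delta-\alpha}$, and proposed to deduce $\alpha$ from it. Their derivation requires a free particle, and a medium whose age is held fixed while $t\to\infty$. Here we remove both restrictions.

The linear theory is now well developed. Exact solutions are known for power-law noises unrelated to the friction [3],[4], and the equilibrium exponent has been established rigorously for general kernels [5]. Noise amplitudes and external forces varying as powers of time have also been treated [6],[7].

Less is known in a potential. At equilibrium, there are diffusive limit theorems for memories with finitely many modes [8], and results on stationary states for power-law memory in a confining well [9]. Simulations indicate that a periodic potential leaves equilibrium subdiffusion asymptotically unchanged [10]. Out of equilibrium, an asymmetric potential can rectify coloured noise [11]. Rectification has been observed numerically with fractional noise and memoryless friction [12], and with power-law memory under periodic driving [13]. Closest in spirit to the present work, Gradenigo *et al.* [14] observed the drift of an asymmetric intruder in a simulated aging glass. To our knowledge, the diffusion exponent has not been derived when long memory, an aging noise and a nonlinear force act together.

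Our main result is the following. Let $0<\delta\le1$, and let the excess of effective temperature decay like $t^{-\zeta}$, with $\zeta\ge0$. In a weak periodic potential, $\Delta x^2(t)$ is of order $t^\nu$, with

$$\nu=\begin{cases}\max\{\delta,\ \delta-\alpha-\zeta\}&\text{for a symmetric potential,}\\[2pt] \max\{\delta,\ \delta-\alpha-\zeta,\ 2(\delta-\zeta)\}&\text{for a generic asymmetric potential.}\end{cases}\tag{1.1}$$

The limit $t\to\infty$ is taken at fixed amplitude of the potential, and all orders in this amplitude are controlled. We use the classical form of the expansion in "charges" introduced for dissipative quantum motion [15], whose low orders have been applied to ratchets [16]. The essential new step is a bound on the whole series which is uniform in time.

Section 2 recalls the quasi-stationary theory and fixes the hypotheses. Section 3 introduces the aging and the potential. In Section 4 we prove the convergence of the expansion. In Section 5 we deduce the variance and the drift, show that the drift generically does not vanish, and obtain Eq. (1.1). Section 6 concludes.

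## 2. Free diffusion in a quasi-stationary medium

Throughout, $c$ and $C$ denote positive constants independent of time. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ eventually stays between two positive constants.

### 2.1. Response functions

A free particle obeys the generalized Langevin equation [17]

$$m\frac{dv}{dt}=-m\int_{-\infty}^t\tilde\gamma(t-t')\,v(t')\,dt'+F(t).\tag{2.1}$$

We write its mobility as $\mu(\omega)=\int_0^\infty\tilde\mu(t)e^{i\omega t}dt$. The displacement caused by a unit impulse is $R(t)=\int_0^t\tilde\mu$, with $R(t)=0$ for $t\le0$.

We fix $0<\delta\le1$. We assume that $\tilde\mu$ is continuous and integrable on $[0,\infty)$, and that

$$R(t)\sim R_0\,t^{\delta-1}\quad(R_0>0),\qquad |\tilde\mu(t)|\le c_0(1+t)^{\delta-2}\ \text{ if }\delta<1,\tag{2.2}$$

$$\operatorname{Re}\mu(\omega)\ge c\,\frac{\min(1,|\omega|^{1-\delta})}{(1+\omega^2)^M}\quad\text{for some integer }M\ge1.\tag{2.3}$$

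For the power-law friction $\operatorname{Re}\gamma(\omega)\propto|\omega|^{\delta-1}$, the function $m\tilde\mu(t)$ is the Mittag-Leffler function $E_{2-\delta}[-(\omega_\delta t)^{2-\delta}]$ [18], and these conditions hold with $M=2$.

In a bath at temperature $T$, the velocity $v_T$ is a centred stationary Gaussian process. Its covariance is $kT\tilde\mu(|t|)$ and its spectral density is $2kT\operatorname{Re}\mu(\omega)$. The mean square displacement is

$$\Delta_T(t)=2kT\int_0^tR\sim\frac{2kTR_0}{\delta}\,t^\delta.\tag{2.4}$$

### 2.2. Effective temperature

Let $T_{\rm eff}(\omega)=T+\theta(\omega)$, where $\theta\ge0$ is even and bounded outside every neighbourhood of $0$. The velocity is then $v_T+v_a$, where $v_a$ is an independent centred stationary Gaussian process of spectral density $S=2k\theta\operatorname{Re}\mu$. The behaviour $\theta\propto|\omega|^\alpha$ enters through the hypothesis

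$$S(\omega)\sim S_0|\omega|^{1-\beta}\quad(\omega\to0),\qquad\beta=\delta-\alpha,\qquad\delta-2<\alpha<0.\tag{2.5}$$

The mean square displacement generated by $v_a$ is

$$\Delta_a(t)=\int\frac{d\omega}{\pi}\,S(\omega)\,\frac{1-\cos\omega t}{\omega^2}\sim Dt^\beta,\qquad D=\frac{S_0}{\Gamma(\beta+1)\sin(\pi\beta/2)}.\tag{2.6}$$

This is the result of [1]. Since $\Delta_a(t)\le\langle v_a^2\rangle t^2$, we also have $\Delta_a(t)\le Ct^\beta$ for all $t$.

## 3. Aging medium and periodic potential

### 3.1. Modelling of the aging

The observation starts at $t=0$, when the medium has age $t_w>0$. We keep the friction fixed and let the excess fluctuations fade. We take the Gaussian noise $F$ to be such that the free velocity is

$$v_0(t)=v_T(t)+A(t)\,v_a(t),\qquad A(t)=(1+t/t_w)^{-\zeta/2},\qquad t\ge0.\tag{3.1}$$

At frequencies large compared with the inverse age, the effective temperature is then $T+A(t)^2\theta(\omega)$. The case $\zeta=0$ is that of [1]. For $\zeta=-\alpha$, the low-frequency effective temperature depends on the product of the frequency and the age (full aging). No quasi-stationary approximation is made below.

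### 3.2. Free motion

Let $y(t)=x_0+\int_0^tv_0$ and $\Delta_0(t)=\operatorname{Var}y(t)$. Let $\Lambda(t)$ be the supremum of $\operatorname{Var}\int_0^thv_0$ over the functions $h$ with $\int_0^th^2=1$. At large $t$,

$$\Delta_0(t)\asymp t^{\nu_0},\qquad\nu_0=\max\{\delta,\ \beta-\zeta\},\qquad\Lambda(t)\le C\Bigl(1+\frac{\Delta_0(t)}t\Bigr).\tag{3.2}$$

The shift of $\beta$ by $\zeta$ is familiar from scaled fractional Brownian motion [6]. We check Eq. (3.2) under our hypotheses.

For the upper bound on $\Delta_0$, set $U(t)=\int_0^tv_a$ and write $\int_0^tAv_a=A(t)U(t)-\int_0^tA'U$. Since $\Delta_a(s)\le Cs^\beta$, its root mean square is at most $Ct^{\nu_0/2}$. For the lower bound, keep only the frequencies $|\omega|<1/t$, where $|\int_0^tA(s)e^{i\omega s}ds|\ge tA(t)\cos1$. They contribute at least $ct^{\beta-\zeta}$, to which $\Delta_T$ must be added.

Bounded spectral densities give a bounded contribution to $\Lambda$. This settles the thermal part, and the case $\beta\le1$. If $\beta>1$, then $S\le C(1+|\omega|^{1-\beta})$, and $|\omega|^{1-\beta}$ is the Fourier transform of a multiple of $|\tau|^{\beta-2}$. Moreover $A(s)^2\le C(1+t^{\beta-\zeta-1})s^{1-\beta}$ for $0<s\le t$. It is therefore enough that the kernel $(ss')^{(1-\beta)/2}|s-s'|^{\beta-2}$ be bounded on $L^2(0,\infty)$. This follows from Schur's test with the function $s^{-1/2}$, because $\int_0^\infty z^{-\beta/2}|1-z|^{\beta-2}dz<\infty$.

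### 3.3. Equation of motion in the potential

At $t=0$ we switch on a potential $\varepsilon V(x)$, where $V$ is periodic and real analytic. Until Section 5.4, the unit of length is chosen so that the period is $2\pi$. Thus

$$f(x)=-V'(x)=\sum_{q\in\mathbb Z\setminus\{0\}}f_q\,e^{iqx},$$

with exponentially decreasing coefficients. Adding the force $\varepsilon f$ to Eq. (2.1) gives

$$x(t)=y(t)+\varepsilon\int_0^tR(t-s)\,f(x(s))\,ds.\tag{3.3}$$

This equation has a unique solution, since $R$ is bounded and $f$ is Lipschitz. The quantity of interest is $\Delta x^2(t)=\langle[x(t)-x_0]^2\rangle$.

## 4. Expansion in powers of the potential

Since $R$ is not integrable, a direct iteration of Eq. (3.3) gives bounds which grow with $t$. We shall show that a suitable part of the thermal noise compensates this growth.

### 4.1. Decomposition of the thermal noise

Define a measure $N$ on $(0,\infty]$, of finite mass $|N|$, as follows. For $\delta<1$, $N(dr)=c_0(1+r)^{\delta-2}dr$. For $\delta=1$, $N$ is $|\tilde\mu(r)|dr$ plus an atom of mass $R_0$ at $r=\infty$. A function shifted by $r=\infty$ is understood to be zero.

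Let $W(dr,du)$ be a Gaussian white noise of intensity $N(dr)\,du$. Let $\varphi(t)=t^{M-1}e^{-t}/(M-1)!$ for $t>0$, and $\varphi=0$ otherwise. The stationary process

$$v_1(t)=\sigma\iint[\varphi(t-u)-\varphi(t-u-r)]\,W(dr,du)$$

has the spectral density

$$\frac{\sigma^2}{(1+\omega^2)^M}\Bigl[\int_{r<\infty}2(1-\cos\omega r)\,N(dr)+N(\{\infty\})\Bigr].$$

The bracket is at most $C\min(1,|\omega|^{1-\delta})$. By Eq. (2.3), we can fix $\sigma>0$ so that this density does not exceed $2kT\operatorname{Re}\mu$. We may then realize $v_T$ as $v_1+v_2$, with $v_2$ an independent Gaussian process.

Let $\langle\cdot\rangle_s$ be the average conditioned on the whole of $v_2$ and $v_a$, and on $W$ up to time $s$. The position $x(s)$ is determined by these data. The process $g(t)=\langle v_0(t)\rangle_0$ is Gaussian, and its covariance operator is bounded by that of $v_0$.

### 4.2. Charge configurations

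A configuration $\xi$ of order $n$ consists of times $t=t_0>t_1>\dots>t_n$ carrying nonzero integers $q_0,\dots,q_n$, the charges. The symbol $\int d\xi$ stands for the sum over $n$ and over the charges, and the integral over $t_1,\dots,t_n$. We set

$$Q(u)=\sum_{j:\,t_j>u}q_j,\qquad\tilde Q(u)=\int_0^\infty\varphi(\tau)\,Q(u+\tau)\,d\tau,$$

and $\nabla_rQ(u)=Q(u)-Q(u+r)$. We also define

$$a(u)=\sum_jq_jR(t_j-u),\qquad b(u)=\int|\nabla_rQ(u)|\,N(dr),\qquad\lambda(u)=\frac{\sigma^2}2\int[\nabla_r\tilde Q(u)]^2N(dr).$$

These functions depend only on the charges later than $u$. The weight of the configuration is

$$w(\xi)=f_{q_0}\prod_{j=1}^ni\varepsilon f_{q_j}\,a(t_j).\tag{4.1}$$

### 4.3. A bound uniform in time

We have

$$a(u)=\int_0^\infty\tilde\mu(r)\,Q(u+r)\,dr=R(\infty)\,Q(u)-\int_0^\infty\tilde\mu(r)\,\nabla_rQ(u)\,dr.$$

Since $R(\infty)$ is $0$ for $\delta<1$ and $R_0$ for $\delta=1$, it follows that $|a|\le b$.

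The function $b$ is of first degree in the charges, whereas $\lambda$ is quadratic. They can be compared because $Q$ is an integer. For $j$ integer and $z$ real,

$$|j|\le4z^2+2|j-z|,$$

as one sees by separating the cases $|z|\ge|j|/2$ and $|z|<|j|/2$. We apply this to $j=\nabla_rQ$ and $z=\nabla_r\tilde Q$. Since $\varphi$ is a probability density of mean $M$, we have $\int|Q-\tilde Q|\le M\sum_j|q_j|$. Hence

$$B(s):=\int_s^tb\le\frac8{\sigma^2}\int_s^t\lambda+4M|N|\sum_j|q_j|.\tag{4.2}$$

Choose $0<\kappa\le\sigma^2/16$ so small that the numbers $\hat f_q=|f_q|e^{8\kappa M|N||q|}$ have a finite sum $Z$. From now on we assume

$$0\le\varepsilon\le\varepsilon_0=\frac\kappa{2Z}.\tag{4.3}$$

This threshold depends only on $\mu$, $T$ and $V$.

Consider the positive measure, on all configurations in $(-\infty,t]$,

$$P(d\xi)=\hat f_{q_0}\prod_{j=1}^n\bigl[\varepsilon\hat f_{q_j}b(t_j)\bigr]\,e^{-\kappa B(t_n)}\,d\xi.$$

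It depends only on time differences. We integrate successively over $t_n,\dots,t_1$, using at each step

$$\int_{-\infty}^{t_{j-1}}b(u)\,\exp\Bigl(-\kappa\int_u^{t_{j-1}}b\Bigr)du\le\frac1\kappa.$$

The configurations of order $n$ thus have a mass at most

$$Z(\varepsilon Z/\kappa)^n\le Z\,2^{-n}.\tag{4.4}$$

Next we show that long charged intervals are strongly damped. Let $\ell(s)=\int_s^t|Q|$. For $\delta=1$, the atom of $N$ gives $B(s)\ge R_0\ell(s)$. For $\delta<1$ and $u\ge s$, the set of $r>0$ with $Q(u+r)\ne0$ has length at most $\ell(s)$. The density of $N$ is decreasing, so that

$$b(u)\ge|Q(u)|\int_{\ell(s)}^\infty N(dr).$$

In both cases $B\ge c\,\ell(1+\ell)^{\delta-1}\ge c(\ell^\delta-1)$.

For $s\le t_n$, Eq. (4.2) gives $|w|e^{-\int_s^t\lambda}d\xi\le e^{-\kappa B(s)}P(d\xi)$. We arrive at the basic estimate

$$|w(\xi)|\,e^{-\int_s^t\lambda}\,d\xi\le\psi(\ell(s))\,P(d\xi),\qquad\psi(\ell)=Ce^{-c\ell^\delta}.\tag{4.5}$$

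Define $\rho(t-u)=\int P(d\xi)\,|Q(u)|\,\psi(\ell(u))$, which vanishes for $u>t$. Since $|Q(u)|du=-d\ell$ and $\psi$ is decreasing,

$$\|\rho\|_1\le2Z\int_0^\infty\psi<\infty,\qquad\int_{t_n>s}d\xi\,|w|\,e^{-\int_s^t\lambda}\,|Q(u)|\le\rho(t-u)\quad(u\ge s).\tag{4.6}$$

### 4.4. Representation of the force

For $0\le s\le t'$, let

$$X_s(t')=\langle y(t')\rangle_s+\varepsilon\int_0^sR(t'-u)\,f(x(u))\,du,$$

so that $X_s(s)=x(s)$. For $0\le s\le t_n$, let $e_\xi(s)=\exp[i\sum_jq_jX_s(t_j)]$. Its phase has the differential

$$\varepsilon a(s)f(x(s))\,ds+\sigma\int\nabla_r\tilde Q(s)\,W(dr,ds).$$

Itô's formula gives

$$e_\xi(t_n)=e^{-\int_0^{t_n}\lambda}e_\xi(0)+i\int_0^{t_n}e^{-\int_u^{t_n}\lambda}\,e_\xi(u)\Bigl[\varepsilon a(u)f(x(u))\,du+\sigma\int\nabla_r\tilde Q(u)\,W(dr,du)\Bigr].\tag{4.7}$$

Now $f(x(u))e_\xi(u)=\sum_qf_qe_{\xi'}(u)$, where $\xi'$ is obtained by adding to $\xi$ a charge $q$ at time $u$. We start from the configurations of order zero, whose sum is $f(x(t))$, and iterate Eq. (4.7) in the term containing $f$. By Eqs. (4.4) and (4.5), the remainder after $n$ steps is at most $C2^{-n}$. Therefore

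$$f(x(t))=G(t)+\int_0^t\!\!\int H(t;r,u)\,W(dr,du),\tag{4.8}$$

where

$$G(t)=\int_{t_n>0}d\xi\;w\,e^{-\int_0^t\lambda}\exp\Bigl[iQ(0)x_0+i\int_0^tQg\Bigr],\tag{4.9}$$

$$H(t;r,u)=i\sigma\int_{t_n>u}d\xi\;w\,e^{-\int_u^t\lambda}\,e_\xi(u)\,\nabla_r\tilde Q(u).$$

By Eq. (4.6), the last series converges absolutely, with the deterministic bound

$$|H(t;r,u)|\le\sigma\bigl[(\rho*\varphi)(t-u)+(\rho*\varphi)(t-u-r)\bigr].\tag{4.10}$$

The right-hand side is bounded, which justifies exchanging $\int d\xi$ with the stochastic integral.

## 5. Anomalous diffusion in the potential

### 5.1. Variance of the position

Let $h$ be a real function in $L^2(0,t)$. The two terms of Eq. (4.8) give uncorrelated contributions to $\int_0^th(s)f(x(s))ds$. By Itô's isometry, Eq. (4.10) and Young's inequality, the second has a variance at most $4\sigma^2|N|\,\|\rho\|_1^2\|h\|_2^2$.

The first is a function of $g$. By Eq. (4.6), a change $g\to g+g_1$ modifies it by at most

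$$\int_0^t\!\!\int_0^s|h(s)|\,\rho(s-u)\,|g_1(u)|\,du\,ds\le\|\rho\|_1\|h\|_2\|g_1\|_2.$$

We use the Gaussian Poincaré inequality [19]: a function with Lipschitz constant $L$ of a Gaussian vector in a Hilbert space has a variance at most $L^2$ times the norm of the covariance operator. Here this norm is at most $\Lambda(t)$. Altogether,

$$\operatorname{Var}\int_0^th(s)f(x(s))\,ds\le\|\rho\|_1^2\,\bigl[4\sigma^2|N|+\Lambda(t)\bigr]\,\|h\|_2^2.\tag{5.1}$$

Take $h(s)=R(t-s)$. Using Eq. (3.2) and $\Delta_0\ge ct^\delta$, we get

$$\frac{\operatorname{Var}[x(t)-y(t)]}{\Delta_0(t)}\le C\varepsilon^2\,t^{-\delta}\int_0^tR^2.\tag{5.2}$$

For $\delta<1$, the integral is $O(t^{2\delta-1}+\ln t)$, so the right-hand side tends to zero. Hence

$$\operatorname{Var}x(t)\sim\Delta_0(t),\qquad0<\delta<1,\tag{5.3}$$

and the centred position is asymptotically Gaussian.

For $\delta=1$, the right-hand side of Eq. (5.2) is at most $C\varepsilon^2$. In this case we reduce $\varepsilon_0$, by an amount which may depend on the aging noise, so that $C\varepsilon^2\le1/4$. Then $\operatorname{Var}x(t)\asymp\Delta_0(t)$.

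### 5.2. Cases without drift: symmetric potential, thermal bath

Averaging Eq. (4.8) gives

$$\langle f(x(t))\rangle=\int_{t_n>0}d\xi\;w\;e^{iQ(0)x_0}\,e^{-(\mathcal V_T+\mathcal V_A)/2},\tag{5.4}$$

where $\mathcal V_T=\operatorname{Var}\int_0^tQv_T\ge2\int_0^t\lambda$ and $\mathcal V_A=\operatorname{Var}\int_0^tQAv_a$.

Since $Q(0)$ is an integer, a change of $x_0$ modifies the phase factor by at most $2|Q(0)|$. By Eq. (4.6), it modifies $\langle f(x(t))\rangle$ by at most $2\rho(t)$. It therefore modifies $\langle x(t)\rangle-x_0$ by at most the constant $2\varepsilon\|\rho\|_1\sup|R|$.

If $V$ has a point of reflection symmetry, the mean displacement vanishes when $x_0$ is that point. It is thus bounded for every $x_0$.

The same is true for any $V$ in a thermal bath ($v_a=0$). It suffices to show that $\langle f(x(t))\rangle=0$ when $x_0$ is independent of $v_T$ and has a density proportional to $e^{-\varepsilon V/kT}$ over a period. We use an oscillator representation in the manner of [20].

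Approximate weakly the finite measure $(2/\pi)\operatorname{Re}\mu\,d\omega$ on $[0,\infty)$ by positive masses $d_j^2$ at frequencies $0=\Omega_0<\dots<\Omega_J$. Consider the Hamiltonian

$$\frac12\sum_{j=0}^J\bigl(p_j^2+\Omega_j^2z_j^2\bigr)+\varepsilon V(x),\qquad x=\sum_{j=0}^Jd_jz_j,$$

with $z_0$ taken modulo $2\pi/d_0$. Its equations of motion give Eq. (3.3) with $\tilde\mu(t)=\sum_jd_j^2\cos\Omega_jt$. In the Gibbs state, $x(0)$ has the Boltzmann density. It is independent of the free velocity, which is Gaussian with covariance $kT\tilde\mu(|t|)$. This state is stationary, so $\langle f(x(t))\rangle=0$.

As $J\to\infty$, the response functions and the covariances converge uniformly on bounded intervals. The Gaussian paths $y$ converge in law, since their increments over a time $\tau$ have variance at most $C\tau^2$. By Gronwall's lemma, the solution of Eq. (3.3) depends continuously on $(y,R)$. The identity therefore passes to the limit.

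### 5.3. Asymptotic analysis of the drift

Call a configuration neutral if $\sum_jq_j=0$. For such a configuration, and a stationary velocity $v$ with mean square displacement $\Delta$, the variance of $\int Qv$ is

$$\mathcal V[\Delta]=-\sum_{j<l}q_jq_l\,\Delta(t_j-t_l).$$

We define the rectified force by

$$\mathcal F=\varepsilon\int_{\rm neutral}d\xi\;w\times\begin{cases}e^{-\mathcal V[\Delta_T+\Delta_a]/2},&\zeta=0,\\[2pt]-\tfrac12\,t_w^\zeta\,\mathcal V[\Delta_a]\,e^{-\mathcal V[\Delta_T]/2},&\zeta>0.\end{cases}\tag{5.5}$$

We have $\mathcal V[\Delta_a]\le\langle v_a^2\rangle(\int|Q|)^2$. By Eqs. (4.4) and (4.5), both series converge absolutely, and their term of order $n$ is at most $C\varepsilon(\varepsilon Z/\kappa)^n$.

Suppose first that $\zeta=0$. In Eq. (5.4), fix the charges and their time differences, and let $t\to\infty$. A neutral term becomes constant. For any other term $\ell(0)\to\infty$, so that it tends to zero. Dominated convergence gives $\varepsilon\langle f(x(t))\rangle\to\mathcal F$.

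Suppose now that $\zeta>0$. We subtract from Eq. (5.4) its thermal value, which produces a bounded displacement by Section 5.2. A configuration of given shape, with its latest charge at time $s$, then contributes

$$I_\xi(s)=\mathbf 1_{t_n>0}\;w\,e^{iQ(0)x_0}\,e^{-\mathcal V_T/2}\bigl(e^{-\mathcal V_A/2}-1\bigr).$$

The Cauchy–Schwarz inequality gives $\mathcal V_A\le\langle v_a^2\rangle\,\ell(0)\int_0^s|Q|A^2$. Since $\ell\,\psi(\ell)^{1/2}$ is bounded, Eq. (4.5) yields

$$|I_\xi(s)|\,d\xi\le C\,(k_\xi*A^2)(s)\,P(d\xi),\qquad k_\xi(s-u)=|Q(u)|\,\psi(\ell(u))^{1/2}.\tag{5.6}$$

Convolutions are taken on the positive half-line, and $\|k_\xi\|_1\le\int_0^\infty\psi^{1/2}$ for every $\xi$.

For $t\ge2$, the function $|R|*A^2$ is bounded on $[0,t]$ by $Ct^{\delta-\zeta}$ if $\zeta<\delta$, and by $C\ln t$ if $\zeta\ge\delta$. In the second case the mean displacement is $O(\ln t)$. In the first case,

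$$t^{\zeta-\delta}\,|(R*I_\xi)(t)|\,d\xi\le C\,P(d\xi),$$

so we may pass to the limit configuration by configuration. If $\xi$ is neutral, $s^\zeta I_\xi(s)$ tends to the integrand of Eq. (5.5). Otherwise it tends to zero, because $\ell(0)$ grows at least linearly with $s$. The remaining convolution with $R$ gives an Euler integral.

For all $0\le\zeta<\delta$ we thus obtain

$$\langle x(t)\rangle-x_0=\bigl[\mathcal F+o(1)\bigr]\,R_0\,\frac{\Gamma(\delta)\,\Gamma(1-\zeta)}{\Gamma(1+\delta-\zeta)}\;t^{\delta-\zeta}.\tag{5.7}$$

### 5.4. The rectified force generically does not vanish

We now restore an arbitrary period $2\pi/\eta$. The charges become multiples of $\eta$, and $f_p$ still denotes the $p$-th harmonic of $f$.

In Eq. (5.5) there is no term with $n=0$, and the terms with $n=1$ cancel under $q\to-q$. Grouping the neutral triples, we find

$$\mathcal F=\varepsilon^3\sum_{p,q\ge1}K(\eta p,\eta q)\operatorname{Re}\bigl(f_pf_qf_{p+q}^*\bigr)+O(\varepsilon^4).\tag{5.8}$$

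To express $K$, put $(q_1,q_2,q_3)=(p,q,-p-q)$ and

$$K_\Delta(p,q)=-\sum_{(i,j,l)}\int_0^\infty\!\!\int_0^\infty ds\,du\;q_iR(s)\bigl[q_iR(s+u)+q_jR(u)\bigr]\,e^{-\mathcal V[\Delta]/2}.\tag{5.9}$$

The sum runs over the six permutations, with $q_i,q_j,q_l$ placed at the times $0,-s,-s-u$. For $\zeta=0$, $K=K_{\Delta_T+\Delta_a}$. For $\zeta>0$, $K$ is $t_w^\zeta$ times the right derivative of $K_{\Delta_T+z\Delta_a}$ at $z=0$.

*Pure power laws.* Take first $R(\tau)=R_0\tau^{\delta-1}$, and let $\Delta$ be a nonzero combination of $\tau^\delta$ and $\tau^\beta$ with nonnegative coefficients. For either power $\tau^\gamma$,

$$\mathcal V[\tau^\gamma]\ge c\,(s+u)^\gamma.\tag{5.10}$$

Indeed, the left-hand side is homogeneous and continuous. On the segment $s+u=1$ it is the variance of a nontrivial combination of increments of fractional Brownian motion, which is positive since $\gamma<2$.

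Let $\tau_i$ be the time separating the two charges other than $q_i$. Then $e^{-\mathcal V/2}$ equals

$$E=\exp\tfrac12\bigl[pq\,\Delta(\tau_3)-q(p+q)\,\Delta(\tau_1)-p(p+q)\,\Delta(\tau_2)\bigr].$$

Collect in the sum (5.9) the terms containing $R(\tau_1)R(\tau_2)$. When $q_3$ is the latest charge, the coefficient is $q_3^2$ and $\tau_3=|\tau_1-\tau_2|$. When it is the middle one, the total coefficient is $q_3(q_1+q_2)=-q_3^2$ and $\tau_3=\tau_1+\tau_2$. These terms contribute to $K_\Delta$ the amount

$$q_3^2\int_{\mathcal T}R(\tau_1)R(\tau_2)\,\frac{\partial E}{\partial\tau_3}\,d^3\tau,$$

where $\mathcal T$ is the set of positive triples obeying the triangle inequalities. Adding the two similar contributions, and setting $\vartheta_i=\Delta'(\tau_i)/2R(\tau_i)$, we get

$$K_\Delta(p,q)=pq(p+q)\int_{\mathcal T}R(\tau_1)R(\tau_2)R(\tau_3)\,E\,\bigl[p(\vartheta_3-\vartheta_1)+q(\vartheta_3-\vartheta_2)\bigr]\,d^3\tau.\tag{5.11}$$

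The integral converges absolutely by Eq. (5.10), because $E$ is largest at $\tau_3=\tau_1+\tau_2$.

The ratio $\vartheta=\Delta'/2R$ is $k$ times an effective temperature in the time domain. At equilibrium it is constant, and $K_\Delta=0$. Suppose instead that it is strictly increasing. The exchange of $\tau_1$ and $\tau_3$ preserves $\mathcal T$ and the product of the responses, and reverses the sign of $\vartheta_3-\vartheta_1$. Of two exchanged points, the one with $\tau_3>\tau_1$ has the larger $E$. The first term of Eq. (5.11) is therefore strictly positive. The same argument applies to the second.

For $\Delta=D\tau^\beta$ we have $\vartheta\propto\tau^{-\alpha}$, so $K_\Delta>0$. For $\Delta=(2kTR_0/\delta)\tau^\delta+zD\tau^\beta$ we have $\vartheta=kT+z(\beta D/2R_0)\tau^{-\alpha}$. The constant drops out of Eq. (5.11), so the derivative at $z=0$ is strictly positive too.

*General media.* Let $\eta\to0$ in $K(\eta p,\eta q)$. In Eq. (5.9), rescale the times by $\eta^{-2/\gamma}$, with $\gamma=\beta$ if $\zeta=0$ and $\gamma=\delta$ if $\zeta>0$. Up to a power of $\eta$, the integrand converges to its pure power-law form by Eqs. (2.2), (2.4) and (2.6).

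This convergence is dominated. We have $|R(\tau)|\le C\tau^{\delta-1}$ and $\Delta_a(\tau)\le C\tau^\beta$. For any $\epsilon'>0$, the function $\Delta$ in the exponential differs from its asymptote by at most $\epsilon'\tau^\gamma+C_{\epsilon'}$. Eq. (5.10) then bounds the rescaled exponential by $Ce^{-c(s+u)^\gamma}$, uniformly for $\eta\le1$.

Hence $K(\eta p,\eta q)>0$ for small $\eta$. Its integral expression is analytic in $\eta^2$ for $\operatorname{Re}\eta^2>0$, so its zeros in $\eta>0$ are isolated.

In particular, in every medium with $\alpha<0$, $K(\eta,\eta)$ is nonzero for all long periods, and for all other periods except possibly isolated ones. For $V=V_1\cos\eta x+V_2\cos(2\eta x+\phi)$, Eq. (5.8) reads

$$\mathcal F=-\tfrac14\,\varepsilon^3\eta^3K(\eta,\eta)\,V_1^2V_2\sin\phi+O(\varepsilon^4).\tag{5.12}$$

More generally, for a given number (at least two) of harmonics and a non-exceptional period, the cubic form in Eq. (5.8) is a nonzero polynomial. It vanishes only on a set of measure zero. We call $V$ *generic* when this form does not vanish. Then $\mathcal F\ne0$ for every sufficiently small $\varepsilon>0$.

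### 5.5. Discussion

The mean square displacement is the variance plus the square of the mean displacement. Under the hypotheses (2.2), (2.3), (2.5) and (3.1), and for $\varepsilon\le\varepsilon_0$, we have established the following.

- The variance is of order $t^{\nu_0}$, with $\nu_0=\max\{\delta,\delta-\alpha-\zeta\}$, for every potential. If $\delta<1$, it is asymptotic to the free variance.
- If $V$ is symmetric, or if $\zeta\ge\delta$, then $\Delta x^2(t)\sim\operatorname{Var}x(t)$.
- If $\mathcal F\ne0$, as is the case for a generic potential of small enough amplitude, then

$$\boxed{\;\Delta x^2(t)\asymp t^\nu,\qquad\nu=\max\{\delta,\ \delta-\alpha-\zeta,\ 2(\delta-\zeta)\}.\;}\tag{5.13}$$

This proves Eq. (1.1). The drift raises the exponent exactly when $\zeta<\min\{\delta/2,\ \delta+\alpha\}$.

For $\zeta=0$ and $\delta<1$, the law (2.6) of Pottier and Mauger remains exact for the variance of the nonlinear motion, prefactor included. For the mean square displacement, a generic potential replaces $\delta-\alpha$ by $2\delta$ throughout the range $-\delta<\alpha<0$. The exponent is then discontinuous at $\varepsilon=0$, and no longer depends on $\alpha$. For instance, with $\delta=0.8$ and $\alpha=-0.1$, it jumps from $0.9$ to $1.6$.

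For full aging ($\zeta=-\alpha$), the free exponent takes its equilibrium value $\delta$. In a generic potential, $\nu=\max\{\delta,2(\delta+\alpha)\}$. When $\alpha>-\delta/2$, the potential thus reveals slow modes which leave no trace in the free exponent.

These results bear on the measurement proposed in [1]. The mobility and the variance determine only the sum $\alpha+\zeta$, and only when it is negative. When $\zeta<\delta$, the drift (5.7) in a weak ratchet determines $\zeta$ separately.

## 6. Conclusion

We have obtained the diffusion exponent for the nonlinear motion of a particle in a weak periodic potential, with long memory and a non-stationary aging noise. The thermal part of the noise suffices to make the expansion in the potential converge at all times. The potential leaves the exponent of the variance unchanged. When it is generic, it converts the slow modes into a drift of order $t^{\delta-\zeta}$ for $\zeta<\delta$, which leads to Eq. (5.13). The value $\delta-\alpha$ is recovered for $\zeta=0$ and a symmetric or vanishing potential.

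Three situations are not covered. For $1<\delta<2$, which the linear theory of [1] includes, $\tilde\mu$ is not integrable and the bound of Section 4.3 fails. Potentials above the threshold $\varepsilon_0$ require another method. Finally, we have let the noise age but not the friction.
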